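\documentclass[nofootinbib,onecolumn,prd]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Particle creation in $D$ dimensions beyond second order in the curvature:\\ nonperturbative bounds for metrics without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a general metric, the imaginary part of the effective action of a scalar field is known in closed form to second order in the curvature, with no estimate of the remainder. We obtain bounds on the exact quantity for any $D\geq3$, mass and curvature coupling, assuming no symmetry. The bounds hold on average over the speed at which the geometry evolves. For strong fields with a positive Euclidean operator and no ergoregion, the average of $\mathrm{Im}\,\Gamma$ is at most a constant times a quadratic norm of the background. For massless fields in $D=4$ this norm is $\int|\partial^2g|^2$. For weak fields of amplitude $\epsilon$, the curvature expansion truncated at order $N$ has an error of at most a constant times $\epsilon^{N-1}$ times the same norm. The constants are independent of the size, duration and frequency content of the background, so the estimates remain valid when the vacuum almost certainly decays. Two examples show that the bounds are false without the average.
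\end{abstract}

\maketitle

\section{Introduction}

A time-dependent geometry creates particles \cite{Parker}. The basic measure of this effect is the exponent
\begin{equation}
P:=2\,\mathrm{Im}\,\Gamma=-\log|\langle0_{\rm out}|0_{\rm in}\rangle|^2,
\end{equation}
which can be obtained either from the Bogoliubov coefficients or from the effective action $\Gamma$ \cite{DeWitt}. It is finite for smooth, compactly supported perturbations of Minkowski space \cite{Wald}, but it can rarely be computed exactly.

To second order in the curvature, $P$ is an integral of the squared Weyl tensor and Ricci scalar over timelike momenta. This was found in four dimensions in Refs.~\cite{ZS,Frieman,Campos}. Boasso, Franchino-Vi\~nas and Mazzitelli \cite{BFM} derived it for all $D\geq3$ from covariant perturbation theory \cite{BV}, with the Cotton tensor replacing the Weyl tensor in $D=3$. Their result has since been extended to spinor and vector fields \cite{FVZ}, and there is an analogous formula for general conformal theories \cite{RediTesi}. All of these stop at quadratic order.

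It is not evident that the omitted terms are small, even when the metric is very close to flat. A weak field acting for a long time can drive modes into parametric resonance, so that their occupation numbers grow exponentially. Moreover, a perturbation of the metric moves the light cones, so its effect on the phase of a mode grows with both frequency and time. Estimates based on the Dyson series therefore deteriorate with the duration and the frequency content of the background.

The results available beyond quadratic order use special structure. There are resummations for conformally flat metrics \cite{FMP} and semiclassical instanton methods \cite{Semren}. For homogeneous and isotropic cosmologies the problem is one dimensional, and Ageeva and Stepanov \cite{Ageeva} have used the trace identities of Zakharov and Faddeev \cite{ZF} to obtain exact sum rules and bounds. We know of no comparable control of $P$ for metrics that depend on all coordinates.

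Here we provide such control. We embed a given metric in a family $g_T$ in which the same sequence of spatial geometries is traversed $T$ times more slowly, and average $P$ over a window of values of $T$. For a periodic background this is an average over the driving frequency. We show that the average obeys a quadratic bound even for strong fields. For weak fields we show that it is given by the formula of Ref.~\cite{BFM}, and by its corrections of any order, with remainders that are uniform in size, duration and frequency.

The proof draws on several known ideas. Complex values of the lapse have been used to define Feynman propagators and Wick rotations \cite{Candelas,Banerjee}. In the spectral theory of Schr\"odinger operators, analyticity is used to bound an averaged logarithm of a scattering coefficient by a quadratic norm \cite{DeiftKillip}, also with a coupling constant as the averaging variable \cite{Denisov}. We also use Littlewood--Paley theory \cite{BCD} and almost analytic extensions \cite{Davies}. The new step is an estimate of the renormalized determinant at complex lapse which is quadratic in the background and grows only polynomially as the lapse becomes real.

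Section~\ref{sec:model} introduces the model and recalls the quadratic approximation. The results are stated in Sec.~\ref{sec:results} and proved in Secs.~\ref{sec:complex} and \ref{sec:scales}. In Sec.~\ref{sec:threshold} we show that the average is necessary, and Sec.~\ref{sec:discussion} contains our conclusions. Two technical estimates are given in Apps.~\ref{app:loop} and \ref{app:cutoff}.

\subsection*{Conventions}
The signature is $(-,+,\dots,+)$ and $\xi_D=\frac{D-2}{4(D-1)}$. We write $x=(t,\vec x)$ and $p=(p_0,k)$, and identify $p$ with $-i\partial$ inside operators. The symbol $|p|$ is the Euclidean length, and
\[
\omega^2:=k^2+m^2,\qquad \jp^2:=p_0^2+k^2+m^2 .
\]
The norms $\|\cdot\|$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_q$ are the operator, Hilbert--Schmidt and $L^q$ norms. Positive constants $c$ and $C$ may change from line to line.

\section{The model and the quadratic approximation}\label{sec:model}

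We study a real scalar field obeying
\begin{equation}
(-\square+m^2+\sigma^2+\xi R)\phi=0
\end{equation}
on $\mathbb R^D$, with $D\geq3$ and $m\geq0$. The real function $\sigma^2$, which may have either sign, and the difference $g-\eta$ are smooth and compactly supported. The slices of constant $t$ are spacelike.

Every such metric is the member $T=1$ of a family
\begin{equation}
g_T=\Omega^2\left[-T^2|\gamma|\,\dd t^2+\gamma_{ij}(\dd x^i+v^i\dd t)(\dd x^j+v^j\dd t)\right],\qquad|\gamma|:=\det\gamma_{ij}.
\label{eq:gT}
\end{equation}
Indeed, one takes $\Omega^{D-2}$ to be the ratio of the spatial volume density to the lapse. The constant $T$ multiplies the lapse and leaves the spatial metric and the shift unchanged.

In terms of $\psi=\Omega^{(D-2)/2}\phi$ and $X^\mu=(1,-v^i)$, the field equation on $g_T$ becomes $L_T\psi=0$, where
\begin{equation}
L_T=-\mathsf A+T^2\mathsf B,\qquad
\mathsf A=-\partial_\mu X^\mu X^\nu\partial_\nu+U,\qquad
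\mathsf B=-\partial_i|\gamma|\gamma^{ij}\partial_j+m^2+V .
\label{eq:LT}
\end{equation}
The potentials are defined by
\begin{equation}
m^2+V-T^{-2}U=|\gamma|\left\{\xi_DR[\Omega^{-2}g_T]+\Omega^2\left(m^2+\sigma^2+(\xi-\xi_D)R[g_T]\right)\right\}.
\end{equation}
They do not depend on $T$, because the Gauss--Codazzi decomposition shows that both Ricci scalars are affine functions of $T^{-2}$. Up to positive weights, $\mathsf A+\mathsf B=-L_{-i}$ is the Euclidean operator $-\square_{\rm E}+m^2+\sigma^2+\xi R_{\rm E}$.

We collect the deviations from flat space in
\begin{equation}
b=(H,J,U,V),\qquad H^{\mu\nu}=X^\mu X^\nu-\delta_0^\mu\delta_0^\nu,\qquad J^{ij}=|\gamma|\gamma^{ij}-\delta^{ij}.
\end{equation}
Then $L_T=\partial_t^2+T^2\omega^2+Q[b]$, where
\begin{equation}
Q[b]=\partial_\mu H^{\mu\nu}\partial_\nu-U+T^2\left(V-\partial_iJ^{ij}\partial_j\right)
\end{equation}
is linear in $b$. The factor $\Omega$ was chosen so that $H^{00}=0$. From now on $b$ may be any real set of coefficients with this property.

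We measure the amplitude of the background by
\begin{equation}
\epsilon:=\|H\|_\infty+\|J\|_\infty+\left\|\jp^{-1}U\jp^{-1}\right\|+\left\|\jp^{-1}V\jp^{-1}\right\|,
\end{equation}
and its total size by
\begin{equation}
\mathcal N^2:=\int\frac{\dd^Dp}{(2\pi)^D}\left[\jp^{D}\left(|H(p)|^2+|J(p)|^2\right)+\jp^{D-4}\left(|U(p)|^2+|V(p)|^2\right)\right].
\end{equation}
Both are dimensionless. At fixed $\epsilon$, the norm $\mathcal N$ can be arbitrarily large.

Let $I=[\frac12,2]$. Our assumptions are that, for some number $M\geq8$,
\begin{equation}
\text{(i)}\ \ \epsilon\leq M,\qquad
\text{(ii)}\ \ \mathsf A+\mathsf B\geq M^{-1}\jp^2,\qquad
\text{(iii)}\ \ T^2(\delta^{ij}+J^{ij})-H^{ij}\geq M^{-1}\delta^{ij}\ \text{ for }T\in I.
\label{eq:hyp}
\end{equation}
These are not smallness conditions. Condition (i) always holds for some $M$. Condition (ii) says that the Euclidean operator is strictly positive, which is true for every metric if $\xi=0$ and $\sigma^2\geq0$. Condition (iii) says that $\partial_t$ is timelike, which is automatic for vanishing shift. There is an $\epsilon_0>0$, depending only on $D$, such that all three hold with $M=8$ whenever $\epsilon\leq\epsilon_0$.

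If $\alpha$ and $\beta$ are the Bogoliubov coefficients of $L_T$, the exact exponent is \cite{DeWitt,Wald}
\begin{equation}
P(T)=\tfrac12\Tr\log(1+\beta^\dagger\beta).
\label{eq:Pbeta}
\end{equation}
Its quadratic part is $P_2=\frac12\|\beta^{(1)}\|_{\rm HS}^2$, with $\beta^{(1)}$ the Born approximation. This is the quantity evaluated in Ref.~\cite{BFM}. For $m=\sigma=0$ and $D\geq4$ it reads
\begin{multline}
P_2=\frac{\pi^{(3-D)/2}}{4^D\,\Gamma\!\left(\frac{D+3}2\right)}\int\frac{\dd^Dp}{(2\pi)^D}\,\Theta(-p^2)(-p^2)^{\frac D2-2}\\
\times\left[(D^2-1)(\xi-\xi_D)^2|R(p)|^2+\frac{D-2}{8(D-3)}C^{\mu\nu\rho\sigma}(-p)C_{\mu\nu\rho\sigma}(p)\right].
\label{eq:P2}
\end{multline}
Here the curvatures are linearized, $p^2$ is the Lorentzian square, and the Fourier transform is taken in the asymptotic inertial coordinates $(Tt,\vec x)$.

\section{Bounds on the imaginary part of the effective action}\label{sec:results}

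Fix a smooth weight $w\geq0$ of unit integral, supported in the interior of $I$, and define
\begin{equation}
\overline P:=\int\dd T\,w(T)P(T).
\end{equation}

\emph{Strong fields.} Our first result is that every background satisfying Eq.~\eqref{eq:hyp} obeys
\begin{equation}
\boxed{\ \overline P\leq C\,\mathcal N^2\ }
\label{eq:main1}
\end{equation}
with a constant that depends only on $D$, $M$ and $w$.

\emph{Weak fields.} Our second result is that the average for the background $sb$ has a Taylor expansion $\sum_{n\geq2}s^n\overline P_n$ at $s=0$, and that for $\epsilon\leq\epsilon_0$ and every $N\geq2$
\begin{equation}
\boxed{\ \Big|\,\overline P-\sum_{n=2}^N\overline P_n\Big|\leq C_N\,\epsilon^{N-1}\mathcal N^2\ }
\label{eq:main2}
\end{equation}
with a constant that depends only on $D$, $N$ and $w$. The first term $\overline P_2$ is the average of the result of Ref.~\cite{BFM}. The others are the averaged one-loop diagrams of Eq.~\eqref{eq:Pn} below.

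Each constant involves only finitely many derivatives of $w$. The window may therefore shrink as a small power of $\epsilon$, while the error in Eq.~\eqref{eq:main2} remains negligible compared with $\mathcal N^2$.

Since $P\geq0$, Eq.~\eqref{eq:main1} also constrains individual values of $T$. By Markov's inequality, for every $y>0$,
\begin{equation}
|\langle0_{\rm out}|0_{\rm in}\rangle|^2\geq e^{-y\mathcal N^2}
\end{equation}
for all $T\in[\frac34,\frac32]$ outside a set of measure at most $C/y$.

\subsection{The massless case in four dimensions}

Let $D=4$, $m=\sigma=0$ and $h=g-\eta$. The coefficients $H$ and $J$ are smooth functions of $h$. The potentials have the form $\partial(f_1(h)\partial h)+f_2(h)(\partial h)^2$, with $f_1$ and $f_2$ smooth. The Gagliardo--Nirenberg inequality $\|\partial h\|_4^2\leq C\|h\|_\infty\|\partial^2h\|_2$ then gives $\mathcal N\leq C\|\partial^2h\|_2$, so Eq.~\eqref{eq:main1} implies
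\begin{equation}
\overline P\leq C\int\dd^4x\,|\partial^2g|^2 .
\label{eq:4Dstrong}
\end{equation}
The constant now depends also on $\xi$ and on pointwise bounds for $\Omega^{\pm1}$, $\gamma^{\pm1}$ and $v$.

For weak fields, define
\begin{equation}
\epsilon_h:=\sup_x\left(|h|+|\vec x|\,|\partial h|\right).
\end{equation}
An integration by parts and Hardy's inequality $\|\psi/|\vec x|\|_2\leq2\|\vec\nabla\psi\|_2$ give $\epsilon\leq C\epsilon_h$ for small $\epsilon_h$. The part of $b$ that is nonlinear in $h$ has $\mathcal N$-norm at most $C\|h\|_\infty\|\partial^2h\|_2$. The nonlinear part of the curvature obeys the same bound in $L^2$. Equation~\eqref{eq:main2} with $N=2$ therefore gives
\begin{multline}
\overline P=\int\dd T\,w(T)\int\frac{\dd^4p}{(2\pi)^4}\,\Theta(-p^2)\left[\frac{(\xi-\frac16)^2}{32\pi}|R(p)|^2+\frac{C^{\mu\nu\rho\sigma}(-p)C_{\mu\nu\rho\sigma}(p)}{1920\pi}\right]\\
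+O\!\left(\epsilon_h\int\dd^4x\,|\partial^2h|^2\right),
\label{eq:4Dweak}
\end{multline}
where one may use either the linearized or the full curvature of $g_T$. The parameter $\epsilon_h$ does not involve the duration. For a localized source that oscillates for a long time, the error thus grows only linearly in time, and Eq.~\eqref{eq:4Dweak} controls the decay rate at arbitrarily late times.

\subsection{A long wave train}

As an example in any dimension, take $m=\sigma=\xi=0$ and
\begin{equation}
\dd s^2=-\dd t^2+(e^h)_{ij}\dd x^i\dd x^j,\qquad h_{ij}=a\,e_{ij}\,f(x/\tau)\cos\nu t .
\end{equation}
Here $e_{ij}$ is a fixed nonzero traceless symmetric matrix, $f$ is a fixed bump function, $a\ll1$ and $\nu\tau\gg1$. Then $U=V=0$, so $\epsilon$ is of order $a$. Both $P_2$ and $\mathcal N^2$ are of order $a^2(\nu\tau)^D$, and Eq.~\eqref{eq:main2} gives
\begin{equation}
\overline P=\overline P_2\,[1+O(a)]\qquad\text{uniformly in }\nu\text{ and }\tau .
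\end{equation}
This includes the regime $a\nu\tau\gg1$, where the modes with $|k|\simeq\nu/2$ are parametrically amplified and the Born approximation to $\beta$ fails.

\section{The effective action for complex lapse}\label{sec:complex}

We first regularize the interaction with a cutoff on the spatial momenta,
\begin{equation}
Q_\Lambda[b]:=\chi Q[b]\chi,\qquad\chi:=e^{-k^2/\Lambda^2},\qquad L[b]:=\partial_t^2+T^2\omega^2+Q_\Lambda[b].
\end{equation}
For real $T$ this operator is real, symmetric and local in time. It therefore defines a Bogoliubov transformation and an exponent $P_\Lambda(T)$. In App.~\ref{app:cutoff} we show that $\overline P_\Lambda\to\overline P$ as $\Lambda\to\infty$. It suffices, then, to find bounds that are independent of $\Lambda$.

We let $T$ range over the rectangle $\mathcal U=I+i[-\frac14,0]$ and write $\delta:=-\mathrm{Im}\,T$. The free Feynman propagator is
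\begin{equation}
G_0(t,t')=\frac{i\,e^{-iT\omega|t-t'|}}{2T\omega}.
\end{equation}
Using the regularized determinant $\det_2(1+K)=\det[(1+K)e^{-K}]$, defined for Hilbert--Schmidt $K$ \cite{Simon}, we set
\begin{equation}
Z[b]:={\det}_2\left(1+G_0Q_\Lambda[b]\right).
\end{equation}

\subsection{Real lapse}

Because $H^{00}=0$, we have $Q_\Lambda\psi=q_0(t)\psi+q_1(t)\dot\psi$. The spatial operators $\omega^{-1/2}q_0\,\omega^{-1/2}$ and $\omega^{-1/2}q_1\,\omega^{1/2}$ are of trace class. This holds also for $m=0$, since $1/|k|$ is locally integrable when $D\geq3$.

Use the $L^2$ norm of $(\omega^{1/2}\psi,\omega^{-1/2}\dot\psi)$ over a finite time interval containing the perturbation. In this norm $G_0Q_\Lambda$ is Hilbert--Schmidt, continuous in $T\in\mathcal U$ and holomorphic in the interior. Hence $Z$ is continuous on $\mathcal U$ and holomorphic inside.

For real $T$, write $G_0=G_{\rm ret}+iEE^\dagger$, where $(Ea)(t)=e^{iT\omega t}(2T\omega)^{-1/2}a$. The Lippmann--Schwinger equation gives the Bogoliubov coefficient of these modes as
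\begin{equation}
\alpha=1+iE^\dagger Q_\Lambda(1+G_{\rm ret}Q_\Lambda)^{-1}E .
\end{equation}
The operator $G_{\rm ret}Q_\Lambda$ is of Volterra type, so $\det_2(1+G_{\rm ret}Q_\Lambda)=1$. We factor it out of $1+G_0Q_\Lambda$ with the rule
\[
{\det}_2[(1+K)(1+K')]={\det}_2(1+K)\,{\det}_2(1+K')\,e^{-\Tr KK'} ,
\]
and obtain $Z=\det\alpha\,\exp(-i\Tr E^\dagger Q_\Lambda E)$. The trace is real and $\alpha^\dagger\alpha=1+\beta^\dagger\beta$, so
\begin{equation}
\log|Z|=P_\Lambda(T)\geq0\qquad(T\in I).
\label{eq:boundary}
\end{equation}

\subsection{Complex lapse}

For $\delta>0$ we use instead the norm $\|\jp\psi\|_2$ on all of spacetime. This does not change $Z$, which is determined by the loop integrals $\Tr(G_0Q_\Lambda)^n$ with $n\geq2$. The operator $\jp G_0\jp$ is bounded. The operator
\begin{equation}
q[b]:=\jp^{-1}Q_\Lambda[b]\jp^{-1}
\end{equation}
is Hilbert--Schmidt, since its vertices decay like $1/p_0$, and it satisfies $\|q[b]\|\leq C\epsilon$.

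Since $|\mathrm{Im}\,T^2|\geq\delta$, there is a complex number $\zeta$ with $|\zeta|\leq C$, $\mathrm{Re}\,\zeta=-\delta$ and $\mathrm{Re}(\zeta T^2)=\delta$. Equation~\eqref{eq:LT} and assumption (ii) give
\begin{equation}
\mathrm{Re}(\zeta L[b])=\delta\left[\chi(\mathsf A+\mathsf B)\chi+(1-\chi^2)\jp^2\right]\geq\delta M^{-1}\jp^2 .
\end{equation}
Define
\begin{equation}
\mathcal B[b]:=1-c_0\delta\zeta\,\jp^{-1}L[b]\jp^{-1}.
\end{equation}
Expanding $\|\mathcal B\psi\|_2^2$ gives $\|\mathcal B\|^2\leq1-2c_0\delta^2/M+Cc_0^2\delta^2$. For a sufficiently small $c_0$ it follows that
\begin{equation}
\|\mathcal B[b]\|\leq\theta:=1-c\delta^2,
\label{eq:contraction}
\end{equation}
where we take $c$ small enough that $\theta\geq\frac12$.

Testing (ii) on wave packets of high frequency shows that it also holds pointwise for the principal symbols. The same computation then bounds the principal symbol of $\mathcal B$ by $\theta$. By principal symbol we mean the function obtained by dropping $m$, $U$, $V$ and all derivatives of the coefficients, while keeping $\chi$.

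The full propagator is thus given by a convergent series, however strong the field:
\begin{equation}
G[b]:=L[b]^{-1}=c_0\delta\zeta\,\jp^{-1}\sum_{n\geq0}\mathcal B[b]^n\,\jp^{-1}.
\label{eq:Neumann}
\end{equation}
Together with Eq.~\eqref{eq:boundary}, this shows that $Z$ has no zeros in $\mathcal U$.

\subsection{The average as an integral over complex lapse}

Let $\tilde w$ be an almost analytic extension of $w$ \cite{Davies}. This is a smooth function on $\mathcal U$ that equals $w$ on $I$, vanishes near the other three sides, and obeys $|\partial_{\bar T}\tilde w|\leq C_n\delta^n$ for every $n$. For any function $F(T)$ that grows at most like a power of $1/\delta$, define
\begin{equation}
\mathcal I(F):=\mathrm{Re}\left[-2i\int_{\mathcal U}\dd^2T\;F\,\partial_{\bar T}\tilde w\right].
\end{equation}
If $F$ is holomorphic and continuous up to $I$, Stokes' theorem gives $\mathcal I(F)=\int\dd T\,w\,\mathrm{Re}\,F$. In particular,
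\begin{equation}
\overline P_\Lambda=\mathcal I(\log Z).
\label{eq:stokes}
\end{equation}
We may therefore lose any fixed power of $\delta$ in our estimates. We may also discard any holomorphic term that extends continuously to $I$ and is purely imaginary there.

\section{Decomposition into scales}\label{sec:scales}

\subsection{Building up the background}

We add the Fourier components of $b$ one octave at a time, in a way that preserves Eq.~\eqref{eq:hyp}. Choose a real, even Schwartz function $\varrho$ whose Fourier transform equals one for $|p|\leq a_0$ and vanishes for $|p|\geq1$.

By taking $a_0$ small we can make $\|\varrho\|_1$ as close to one as we wish. To see this, take the Fourier transform to be $f_1*f_2/\int f_1$. Here $f_1$ and $f_2$ are smooth approximations to the characteristic function of a small ball, with $f_2=1$ near the support of $f_1$. The Cauchy--Schwarz inequality gives $\|\varrho\|_1\leq\|f_1\|_2\|f_2\|_2/\int f_1$.

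For integer $j$, let $b_{\leq j}$ be the convolution of $b$ with $2^{jD}\varrho(2^jx)$ if $2^j\geq m$, and zero otherwise. Put $b_j:=b_{\leq j}-b_{\leq j-1}$. The conditions \eqref{eq:hyp} are convex and translation invariant, and the negative part of $\varrho$ is arbitrarily small. We can therefore fix $\varrho$, depending only on $D$ and $M$, so that all $b_{\leq j}$ and their convex combinations satisfy Eq.~\eqref{eq:hyp} with $2M$ in place of $M$. We choose $c_0$ and $\theta$ accordingly.

For a set of coefficients $e$ and a scale $\kappa$, let
\begin{equation}
|e|_\kappa:=\kappa^{D/2}\left(\|e_H\|_2+\|e_J\|_2\right)+\kappa^{D/2-2}\left(\|e_U\|_2+\|e_V\|_2\right),\qquad\mathcal N_j:=|b_j|_{2^j}.
\end{equation}
On the Fourier support of $b_j$, the quantity $\jp$ is comparable to $2^j$. Hence
\begin{equation}
\sum_j\mathcal N_j^2\leq C\mathcal N^2 .
\label{eq:LP}
\end{equation}

Differentiating the determinant gives
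\begin{equation}
\log\frac{Z[b_{\leq j}]}{Z[b_{\leq j-1}]}=\int_0^1\dd u\,Y_j,\qquad
Y_j:=\Tr\left[Q_\Lambda[b_j]\big(G[\tilde b]-G_0\big)\right],\qquad\tilde b:=b_{\leq j-1}+ub_j .
\label{eq:increment}
\end{equation}
The same derivative formula shows that any two of the backgrounds considered satisfy
\[
\left|\log Z[b']-\log Z[b'']\right|\leq C\delta^{-2}\left(\|q[b']\|_{\rm HS}+\|q[b'']\|_{\rm HS}\right)\|q[b'-b'']\|_{\rm HS}.
\]
At fixed $\Lambda$, dominated convergence in momentum space shows that $q[b_{\leq j}]$ tends in Hilbert--Schmidt norm to $q[b]$ as $j\to\infty$, and to zero as $j\to-\infty$. Thus Eq.~\eqref{eq:stokes} becomes
\begin{equation}
\overline P_\Lambda=\sum_j\int_0^1\dd u\;\mathcal I(Y_j).
\label{eq:sum}
\end{equation}

\subsection{The local terms create no particles}

Each $Y_j$ contains ultraviolet divergent terms, which we isolate with a derivative expansion. For an operator $O$, let $O_{p,\lambda}$ be the result of the substitutions
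\begin{equation}
-i\partial\to p-i\lambda\partial,\qquad m\to\lambda m,\qquad(U,V)\to\lambda^2(U,V).
\end{equation}
Evaluating the trace on plane waves, we find
\begin{equation}
Y_j=\int\frac{\dd^Dp}{(2\pi)^D}\int\dd^Dx\,\left[Q_\Lambda[b_j]\big(G[\tilde b]-G_0\big)\right]_{p,\lambda=1}1 ,
\end{equation}
where the operator acts on the constant function $1$. Let $y_l(x,p)$ be the coefficient of $\lambda^l$ in the formal expansion of the integrand, and set
\begin{equation}
Y_j^{\rm loc}:=\int_{|k|>2^j}\frac{\dd^Dp}{(2\pi)^D}\int\dd^Dx\,\sum_{l=0}^Dy_l(x,p).
\end{equation}
We claim that
\begin{equation}
\mathcal I(Y_j^{\rm loc})=0 .
\label{eq:local}
\end{equation}

The substitutions are invariant under $(p,\lambda)\to(-p,-\lambda)$, because $L$ and $Q_\Lambda$ are even in the momentum. The terms with odd $l$ are therefore odd in $p$ and integrate to zero.

For even $l$, the function $y_l$ is rational in $p_0$ and $T^2$ with real coefficients, since each derivative comes with a factor $i\lambda$. It is $O(p_0^{-2})$, because $Q_\Lambda=O(p_0)$ and $G-G_0=O(p_0^{-3})$. It is the difference of two terms. The denominator of the first is a power of the principal symbol
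\begin{equation}
\ell=-p_0^2-2\chi^2\tilde H^{0i}p_0k_i+T^2k^2+\chi^2\big(T^2\tilde J^{ij}-\tilde H^{ij}\big)k_ik_j ,
\label{eq:symbol}
\end{equation}
and that of the second is a power of the free symbol.

The two roots in $p_0$ of Eq.~\eqref{eq:symbol} are symmetric about a real point. For $\delta>0$ they are not real, by the symbol bound below Eq.~\eqref{eq:contraction}, so exactly one lies in the upper half-plane. For $T\in I$, assumption (iii) makes them real and separated by at least $c|k|$. The same statements hold for the free symbol.

The $p_0$ integral is $2\pi i$ times the difference of the residues of the two terms at their upper roots. These residues continue holomorphically to $I$, where they are real. The remaining integrals converge uniformly, because $b_j$ is a Schwartz function and $\chi$ is a Gaussian. Hence $Y_j^{\rm loc}$ is holomorphic, continuous up to $I$ and purely imaginary there. This proves Eq.~\eqref{eq:local}.

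\subsection{Proof of the bounds}

In App.~\ref{app:loop} we show that there is a power $r$, depending only on $D$, for which
\begin{equation}
\left|Y_j-Y_j^{\rm loc}\right|\leq C\,\delta^{-r}\,\mathcal N_j\sum_{i\leq j}2^{i-j}\mathcal N_i ,
\label{eq:key}
\end{equation}
with $C$ depending only on $D$ and $M$. Define $F:=\sum_j\int_0^1\dd u\,(Y_j-Y_j^{\rm loc})$. Equations~\eqref{eq:LP} and \eqref{eq:key} give $|F|\leq C\delta^{-r}\mathcal N^2$. Equations~\eqref{eq:sum} and \eqref{eq:local} give $\overline P_\Lambda=\mathcal I(F)$. Thus $\overline P_\Lambda\leq C\mathcal N^2$, and letting $\Lambda\to\infty$ proves Eq.~\eqref{eq:main1}.

Now let $\epsilon\leq\epsilon_0$, and let $F(s)$ be the same function for the background $sb$. The bound
\begin{equation}
|F(s)|\leq C\delta^{-r}|s|^2\mathcal N^2
\label{eq:Fs}
\end{equation}
holds for $0\leq s\leq1$, as we have just seen.

It also holds for complex $s$ with $|s|\leq s_0:=c_1\delta/\epsilon$, if $c_1$ is small. For such $s$, the operator $\mathcal B$ and its principal symbol differ from their free values by at most $Cc_1\delta^2$. So Eq.~\eqref{eq:contraction} survives with a smaller $c$, and App.~\ref{app:loop}, which does not use the reality of $b$, still applies. All the series converge uniformly, so $F(s)$ is holomorphic in this disk.

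Its Taylor coefficients therefore obey $|F_n|\leq C\delta^{-r}s_0^{2-n}\mathcal N^2$, with $F_0=F_1=0$. For $0\leq s\leq1$ we conclude that
\begin{equation}
\Big|F(s)-\sum_{n=2}^Ns^nF_n\Big|\leq C_N\,\delta^{-r}(s/s_0)^{N-1}s^2\mathcal N^2 .
\end{equation}
For $s\leq s_0/2$ this follows by summing the tail of the series. For $s>s_0/2$ each term on the left obeys the bound separately, by Eq.~\eqref{eq:Fs} and the bound on $F_n$. Applying $\mathcal I$, which absorbs the powers of $\delta$, we get
\begin{equation}
\Big|\overline P_\Lambda[sb]-\sum_{n=2}^Ns^n\,\mathcal I(F_n)\Big|\leq C_N\,s^{N+1}\epsilon^{N-1}\mathcal N^2 .
\label{eq:taylor}
\end{equation}

The numbers $\mathcal I(F_n)$ are bounded uniformly in $\Lambda$. Along any sequence $\Lambda\to\infty$ on which they converge, Eq.~\eqref{eq:taylor} shows that their limits are the Taylor coefficients of $\overline P[sb]$. These are unique, so the full limits exist. Setting $s=1$ proves Eq.~\eqref{eq:main2}.

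Finally, comparing Eq.~\eqref{eq:taylor} with the expansion of Eq.~\eqref{eq:boundary} identifies the coefficients as
\begin{equation}
\overline P_n=\frac{(-1)^{n+1}}n\lim_{\Lambda\to\infty}\int\dd T\,w(T)\,\mathrm{Re}\Tr(G_0Q_\Lambda)^n .
\label{eq:Pn}
\end{equation}
For $n=2$, Eq.~\eqref{eq:Pbeta} shows that the regularized coefficient is the average of $\frac12\|\chi\beta^{(1)}\chi\|_{\rm HS}^2$. By monotone convergence it tends to the average of $P_2$, as stated in Sec.~\ref{sec:results}.

\section{Threshold, resonances and the need for the average}\label{sec:threshold}

Neither of our bounds holds at a fixed value of $T$. We give a counterexample to each, with $D=4$ and $T=1$.

\subsection{Displacement of the threshold}

The step function in Eq.~\eqref{eq:P2} refers to the flat light cone, which differs from the true one. To exploit this, take $m=0$ and $f=f_0(x)\cos\nu(t-x^1)$, where $f_0\geq0$ is a fixed bump function. Let $g$ be the pullback of $\eta$ under $t\mapsto t+st\,\vartheta(x)$, where $\vartheta$ has compact support and equals one near the support of $f_0$. Take $\sigma^2=\pm sf$.

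Both $\epsilon$ and $\mathcal N$ are $O(s)$ uniformly in $\nu$. The coefficient of $s^3$ in $P_2[b]$ is also bounded uniformly in $\nu$, since $P_2$ is a quadratic form bounded by $C\mathcal N^2$. If the estimate $|P-P_2|\leq C\epsilon\mathcal N^2$ held, the coefficient of $s^3$ in $P$ would thus be bounded for both signs.

By covariance, however, $P$ equals the exponent in Minkowski space with the potential $\pm sf(t/(1+s),\vec x)$. The mean over the two signs removes the term cubic in $f$ and leaves
\begin{equation}
\frac{s^2(1+s)}{32\pi}\int\frac{\dd^4p}{(2\pi)^4}\,|f(p)|^2\,\Theta\big(|p_0|-(1+s)|k|\big)+O(s^4).
\end{equation}
Up to a bounded term, the coefficient of $s^3$ is
\begin{equation}
-\frac1{32\pi}\int\frac{\dd^4p}{(2\pi)^4}\,|f(p)|^2\,|k|\;\delta\big(|p_0|-|k|\big),
\end{equation}
where $\delta(\cdot)$ is the Dirac function. Its modulus grows linearly in $\nu$, because $f(p)$ is concentrated around two points of the light cone with $|k|=\nu$. Hence Eq.~\eqref{eq:main2} fails without the average, already for $N=2$.

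\subsection{Refocusing}

A strong field can bring the created pairs back together, so that successive creation events add coherently. Take $m=1$ and $\xi=0$. Choose a spatial metric on $\mathbb R^3$ that is flat far away and contains the unit three-sphere with a small cap removed. With unit lapse and zero shift, switch it on, hold it fixed during $0\leq t\leq\tau$, and switch it off. Add
\begin{equation}
\sigma^2=\frac{4\nu}\tau\,f(t/\tau)\,\vartheta(\vec x)\cos2\nu t .
\end{equation}
Here $\nu$ is a large integer, and $f$ is smooth, supported in $(0,1)$ and of unit integral. The function $\vartheta$ is supported in the spherical region and equals one outside a slightly larger cap.

We can write $\sigma^2=\partial_t\Sigma+O(\tau^{-2})$ with $\Sigma=O(\tau^{-1})$. For large $\tau$, Eq.~\eqref{eq:hyp} therefore holds with $M$ independent of $\tau$ and $\nu$. Using $\dot\phi+\Sigma\phi$ as the momentum variable also shows that the classical evolution is bounded uniformly in $\nu$. The norm of the background obeys $\mathcal N^2\leq C(\tau+\nu^2/\tau)$.

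All spherical harmonics of degree $\nu-1$ have frequency $\nu$. Center the cap on an axis circle of Hopf coordinates, and keep the harmonics whose two angular momenta both exceed $\nu/4$. There are at least $c\nu^2$ of them. The caps lie in their classically forbidden region, where they are smaller than any power of $1/\nu$. Up to errors of that size, their amplitudes obey
\begin{equation}
\ddot z+\left[\nu^2+\frac{4\nu}\tau f(t/\tau)\cos2\nu t\right]z=0 .
\end{equation}
As $\nu\to\infty$ at fixed $\tau$, averaging over the fast oscillation shows that this evolution stretches one quadrature by the factor $\exp\int f=e$.

The two switching stages do not depend on $\nu$. They preserve the one-particle norm up to compact operators, by the decoupling of frequencies recalled in App.~\ref{app:cutoff}. By the min-max principle, the full scattering map then has at least $c\nu^2-C$ singular values $e^{r_i}$ with $r_i\geq\frac12$. Since $P=\sum_i\log\cosh r_i$, we obtain
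\begin{equation}
\liminf_{\nu\to\infty}\frac P{\mathcal N^2}\geq c\,\tau .
\end{equation}
As $\tau$ is arbitrary, Eq.~\eqref{eq:main1} fails without the average. Conversely, Eq.~\eqref{eq:main1} shows that such an enhancement can occur only for a set of speeds of measure $O(1/\tau)$.

\section{Discussion}\label{sec:discussion}

We have bounded the exact vacuum persistence probability of a scalar field on backgrounds with no symmetry, in every dimension $D\geq3$. On average over the speed of the evolution, its logarithm is controlled by a quadratic norm of the background, Eq.~\eqref{eq:main1}. This norm has the same number of derivatives as the second-order formula, so that number cannot be reduced. In four dimensions, Eq.~\eqref{eq:4Dstrong} is an inhomogeneous counterpart of the trace identity that holds in isotropic cosmology \cite{Ageeva}.

For weak fields, Eq.~\eqref{eq:main2} replaces the unspecified cubic remainder in the result of Ref.~\cite{BFM} by a uniform estimate, and does the same at every higher order. The small parameter is the amplitude of the field, and the probability of creating a pair need not be small. In the averaged sense, this justifies exponentiating the quadratic formula for backgrounds of arbitrary duration.

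The results have some limitations. The error is measured against $\mathcal N^2$, which also counts static and spacelike components of the background. It is a small relative error only when $\overline P_2\gg\epsilon\mathcal N^2$, and this can fail for a small oscillation on top of a much larger static field. The norms refer to a choice of coordinates, and we have not computed the constants. We have also not shown that the expansion converges, since $C_N$ may grow rapidly with $N$.

It would be useful to replace $\mathcal N$ by a norm containing only time derivatives, which would remove the static contributions from the error. Backgrounds with ergoregions or Euclidean negative modes, and the spinning fields of Ref.~\cite{FVZ}, also remain to be treated.

\appendix

\section{Estimate of the subtracted loop}\label{app:loop}

We prove Eq.~\eqref{eq:key}. Put $\kappa=2^j$ and $e=b_j$, where we may assume $\kappa\geq m$. All backgrounds in this appendix have Fourier support in $|p|\leq\kappa$. For each of them, $\mathcal B$ and its principal symbol are bounded by $\theta$, and
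\begin{equation}
\|H\|_\infty+\|J\|_\infty\leq C,\qquad\|U\|_\infty+\|V\|_\infty\leq C\kappa^2 .
\label{eq:sup}
\end{equation}
To obtain the last bound, write $\varrho=\varrho_1\varrho_2$ with $\varrho_1=(1+|x|^2)^{-D}$. The value of a smoothed potential at a point is then $\kappa^D$ times a matrix element of the original potential between rescaled translates of $\varrho_1$ and $\varrho_2$. Each of these has $\|\jp\,\cdot\,\|_2\leq C\kappa^{1-D/2}$.

\emph{Reduction to two insertions.} By Eq.~\eqref{eq:Neumann},
\begin{equation}
Y_j=c_0\delta\zeta\sum_{n\geq1}S_n,\qquad S_n:=\Tr\left[q[e]\big(\mathcal B[\tilde b]^n-\mathcal B[0]^n\big)\right].
\end{equation}
Let $S_n(p,\lambda)$ be the corresponding integrand after integration over $x$. In passing to $S_n$ we have conjugated the operator by $\jp$. This does not change the integrand, because one factor acts on a constant and the other stands next to $\int\dd^Dx$.

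Define $S_n^{\rm loc}$ from the Taylor coefficients of $S_n(p,\lambda)$ in the same way as $Y_j^{\rm loc}$. The bounds below show that the sum over $n$ converges for each coefficient. It therefore reproduces the formal inverse of $L$, and $Y_j^{\rm loc}=c_0\delta\zeta\sum_nS_n^{\rm loc}$.

Let $j'$ be the largest integer with $n2^{j'}<a_02^{j-1}$. If $\tilde b$ is replaced by $b_{\leq j'}$, then $S_n(p,\lambda)$ vanishes. Indeed, either $b_{\leq j'}=0$, or the momenta of $e$ are at least $a_02^{j-1}$ and cannot be balanced by $n$ insertions of $b_{\leq j'}$. With $e':=\tilde b-b_{\leq j'}$, telescoping gives
\begin{equation}
S_n=-c_0\delta\zeta\sum_{n_1+n_2=n-1}\Tr\left[q[e]\,\mathcal B[\tilde b]^{n_1}\,q[e']\,\mathcal B[b_{\leq j'}]^{n_2}\right],
\label{eq:two}
\end{equation}
and the same identity holds for the integrands. The coefficients $e'$ contain only the octaves $j'<i\leq j$, for which $2^{j-i}\leq Cn$. Hence $\jp\geq c\kappa/n$ on the Fourier supports of $e$ and $e'$, and
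\begin{equation}
|e'|_\kappa\leq Cn^{D/2+1}\sum_{i\leq j}2^{i-j}\mathcal N_i .
\label{eq:eprime}
\end{equation}

We now split the loop integral at $|k|=\kappa_n:=2n^2\kappa/c_2$, with a small constant $c_2$.

\emph{Low momenta.} If $|k|\leq\kappa_n$ at one point of the loop, then $|k|\leq2\kappa_n$ all along it. We may thus insert the corresponding projector $\Pi$ on both sides of $q[e]$ and $q[e']$.

Since $H^{00}=0$, a metric vertex of $\Pi q\Pi$ is bounded by $C\min(1,\kappa_n/|p_0|)$. Its square integrates to at most $C\kappa_n^D$. For a potential vertex joining the momenta $p$ and $p'$, the larger of $\jp$ and $\langle p'\rangle$ is at least $c\kappa/n$. Its square therefore integrates to at most
\begin{equation}
\frac{Cn^2}{\kappa^2}\int_{|k|\leq2\kappa_n}\frac{\dd^Dp}{|p|^2}\leq Cn^2\kappa^{-2}\kappa_n^{D-2},
\end{equation}
where we used $D\geq3$. It follows that $\|\Pi q[e]\Pi\|_{\rm HS}\leq Cn^D|e|_\kappa$, and likewise for $e'$. We bound the remaining factors of Eq.~\eqref{eq:two} in operator norm. The region $|k|\leq\kappa_n$ then contributes to $|S_n|$ at most
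\begin{equation}
Cn^{2D+1}\theta^n|e|_\kappa|e'|_\kappa .
\label{eq:low}
\end{equation}

\emph{High momenta and local terms.} Fix $p$ with $|k|>\kappa$, and let $\lambda$ be complex with
\begin{equation}
|\lambda|\leq\lambda_0:=\frac{c_2|k|}{n^2\kappa}=\frac{2|k|}{\kappa_n}.
\end{equation}
The Fourier multipliers occurring in $q$ and $\mathcal B$ are
\begin{equation}
\frac{p_0\chi}{\jp},\qquad\frac{k_i\chi}{\jp},\qquad\frac{\chi}{\jp},\qquad\frac{T^2\omega^2-p_0^2}{\jp^2}.
\end{equation}
As functions of momentum and mass, they are holomorphic in a polydisk of radius $c|k|$ around $(p,0)$. There they are bounded by $C$, $C|k|/|p|$, $C/|p|$ and $C$, respectively. These bounds are independent of $\Lambda$, because $\mathrm{Re}\,k^2\geq0$ in the polydisk.

Every function on which these multipliers act has Fourier support in a ball of radius $(n+1)\kappa$. On such functions, Bernstein's inequality \cite{BCD} bounds each derivative by $Cn\kappa$, in every $L^q$ with $1\leq q\leq\infty$. Expand a multiplier in its Taylor series in $\lambda$. For small $c_2$ the series converges, and the multiplier differs from its value at $\lambda=0$ by at most $C/n$ times its bound above.

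By Eq.~\eqref{eq:sup}, the potential terms of $\mathcal B_{p,\lambda}$ have norm at most $C\lambda_0^2\kappa^2/|p|^2\leq C/n^4$. Therefore $\mathcal B_{p,\lambda}$ differs from multiplication by its principal symbol by at most $C/n$. A product of $n'\leq n$ such factors has norm at most $(\theta+C/n)^{n'}\leq C\theta^{n'}$, both in $L^2$ and in $L^\infty$.

In the same way, $q[e]_{p,\lambda}$ maps $L^\infty$ to $L^2$, and $L^2$ to $L^1$, with norm at most $C(|k|/|p|)\kappa^{-D/2}|e|_\kappa$, and likewise for $e'$. We read Eq.~\eqref{eq:two} from right to left, starting from the constant function. It follows that $S_n(p,\lambda)$ is holomorphic for $|\lambda|\leq\lambda_0$, with
\begin{equation}
|S_n(p,\lambda)|\leq Cn\,\theta^n\,\frac{k^2}{|p|^2}\,\kappa^{-D}|e|_\kappa|e'|_\kappa .
\label{eq:analytic}
\end{equation}
By Cauchy's inequality, its $l$th Taylor coefficient obeys the same bound multiplied by $\lambda_0^{-l}$. Note also that $\int\dd p_0\,k^2/|p|^2=\pi|k|$.

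For $\kappa<|k|\leq\kappa_n$ we have $\lambda_0^{-1}\leq Cn^2$. This region thus contributes at most $Cn^{4D+1}\theta^n|e|_\kappa|e'|_\kappa$ to $|S_n^{\rm loc}|$.

For $|k|>\kappa_n$ we have $\lambda_0>2$, so the Taylor series converges at $\lambda=1$. Its remainder after order $D$ is at most $2\lambda_0^{-D-1}$ times the right-hand side of Eq.~\eqref{eq:analytic}. The resulting integral converges:
\begin{equation}
\int_{|k|>\kappa_n}\dd^{D-1}k\;|k|\left(\frac{\kappa_n}{|k|}\right)^{D+1}=C\kappa_n^D .
\end{equation}

Adding these two contributions to Eq.~\eqref{eq:low}, we obtain
\begin{equation}
|S_n-S_n^{\rm loc}|\leq Cn^{4D+1}\theta^n|e|_\kappa|e'|_\kappa .
\end{equation}
We insert Eq.~\eqref{eq:eprime} and sum over $n$, using $\sum_nn^a\theta^n\leq C_a\delta^{-2a-2}$. This gives Eq.~\eqref{eq:key} with $r=9D+6$.

\section{Removal of the cutoff}\label{app:cutoff}

We show that $P_\Lambda(T)\to P(T)$, with a bound that is uniform for $T\in I$. The constants in this appendix may depend on the background, but not on $T$ or on $\Lambda\in[1,\infty]$.

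The functions $\chi$ form a bounded set of symbols of order zero. The equation $L[b]\psi=0$ is therefore of second order in time, with spatial pseudodifferential coefficients that are bounded in their symbol classes. By Eq.~\eqref{eq:symbol} and assumption (iii), its characteristic roots are real and separated by at least $c|k|$.

We use two standard facts about such strictly hyperbolic equations \cite{Taylor,GOW}. First, the evolution over a finite time is bounded on Sobolev spaces of every order, also with polynomial weights in $\vec x$. Second, the two frequency branches decouple up to smoothing operators, by a transformation that reduces to the free one at times when the perturbation vanishes. The constants involve only symbol seminorms and the separation of the roots, so they are uniform in $\Lambda$ and $T$.

Let $\mathcal S_\Lambda$ and $\mathcal S_0$ be the full and free evolutions across the perturbation. Let $\Pi_\pm$ be the free frequency projectors, modified for $|k|\leq1$ so as to be smooth. The second fact shows that $\Pi_-(\mathcal S_\Lambda-\mathcal S_0)\Pi_+$ is smoothing.

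By Duhamel's formula, the first fact and the compact support of $b$, the difference $\mathcal S_\Lambda-\mathcal S_0$ maps polynomially growing data to rapidly decreasing data, with a fixed loss of derivatives. Interpolating between these two properties shows that $\Pi_-(\mathcal S_\Lambda-\mathcal S_0)\Pi_+$ has a kernel of Schwartz class, uniformly in $\Lambda$ and $T$.

The true projectors differ from $\Pi_\pm$ only for $|k|\leq1$. When either momentum lies in that range, the kernel of $\mathcal S_\Lambda-\mathcal S_0$ is already rapidly decreasing, by the weighted Sobolev bounds. Including the normalization of the modes, we find for every $n$
\begin{equation}
|\beta_\Lambda(k,k')|\leq C_n\,(\omega\omega')^{-1/2}\,(1+|k|+|k'|)^{-n}.
\end{equation}
For large $n$ the right-hand side is square integrable when $D\geq3$, also for $m=0$.

Duhamel's formula in the weighted spaces also gives $\beta_\Lambda(k,k')\to\beta(k,k')$ pointwise as $\Lambda\to\infty$. Hence $\beta_\Lambda\to\beta$ in Hilbert--Schmidt norm. Equation~\eqref{eq:Pbeta} gives $P_\Lambda(T)\to P(T)$ and $P_\Lambda\leq\frac12\|\beta_\Lambda\|_{\rm HS}^2\leq C$. By dominated convergence, $\overline P_\Lambda\to\overline P$.

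\end{document}
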